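\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\al{\alpha}
\def\de{\delta}
\def\De{\Delta}
\def\lam{\lambda}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\na{\nabla}
\def\tj{\tilde\jmath}
\numberwithin{equation}{section}

\title{Uniqueness of extremal functions for the sharp Moser--Trudinger inequalities in $\R^N$ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every sufficiently large dimension $N$, the Moser--Trudinger inequality of Li and Ruf in $\R^N$ and its singular version due to Adimurthi and Yang have exactly one extremal function, up to the symmetries of the problem. This holds for all admissible singular weights and all exponents, including the critical one, and the lower bound on $N$ depends on neither. The proof compares two maximizers directly through the quotient of their distribution functions. We also show that the analogous statement for the scale invariant singular inequality is false in every dimension $N\geq 2$: if the weight is singular enough, there is an exponent with two radial maximizers which are not dilations of each other.
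\end{abstract}

\section{Introduction}
Let $N\geq2$, let $\omega_{N-1}$ be the area of the unit sphere of $\R^N$, and put $\al_N=N\omega_{N-1}^{1/(N-1)}$. By the theorem of Trudinger \cite{T} and Moser \cite{M}, the integral of $\exp(\al|u|^{N/(N-1)})$ over a bounded domain $\Omega$ is bounded on $\{u\in W_0^{1,N}(\Omega):\|\na u\|_N\leq1\}$ exactly when $\al\leq\al_N$. In the presence of a weight $|x|^{-N\beta}$, $\beta\in[0,1)$, with $0\in\Omega$, the threshold becomes $\al_{\beta,N}=(1-\beta)\al_N$ \cite{AS}. In the whole space one replaces the exponential by
\[
\Phi_N(s)=\sum_{i\geq N-1}\frac{s^i}{i!}
\]
and considers
\begin{equation}\label{eq:MT}
MT(N,\beta,\al)=\sup_{\|\na u\|_N^N+\|u\|_N^N\leq1}\int_{\R^N}|x|^{-N\beta}\Phi_N(\al|u|^{\frac N{N-1}})dx .
\end{equation}
This supremum is finite if and only if $\al\leq\al_{\beta,N}$, as shown by Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf} for $\beta=0$ and by Adimurthi and Yang \cite{AY} for $\beta>0$.

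The existence of extremal functions is well understood. On bounded domains it is due to Carleson and Chang \cite{CC}, Flucher \cite{F} and Lin \cite{Lin}. For $N\geq3$, the supremum \eqref{eq:MT} is attained for all $\beta\in[0,1)$ and $0<\al\leq\al_{\beta,N}$, by the work of Li and Ruf \cite{LiRuf}, Ishiwata \cite{Ishi} and Li and Yang \cite{LiYang}. Nguyen \cite{Nguyen}, whose paper is our starting point, obtained these results by a single argument based on the exact vanishing and concentration levels.

None of these extremal functions is known explicitly, and results on their uniqueness are very recent. For balls, uniqueness was conjectured by Adimurthi, Karthik and Giacomoni \cite{AKG}. It was proved by Li and Sun \cite{LiSun} for the critical inequality on the disk, with computer assistance, and by Guo \cite{Guo} for $N\geq3$. On a ball a change of the radial variable removes the singular weight, see \cite{Guo,GuoLiu}. In the whole space, Cassani, Zhang and Zhu \cite{CZZ} used interval arithmetic to prove uniqueness for the subcritical scale invariant inequality of Adachi and Tanaka \cite{AT} when $N=2$ and $\beta=0$. As far as we know, uniqueness for the critical problem \eqref{eq:MT} has not been established for any $N$ or $\beta$. Our main result settles the question in high dimensions.

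\begin{theorem}\label{Unique}
There is an integer $N_0$ with the following property. For all $N\geq N_0$, $\beta\in[0,1)$ and $0<\al\leq\al_{\beta,N}$, the problem \eqref{eq:MT} has exactly one nonnegative, radial and non-increasing maximizer $U$. Moreover,
\begin{description}
\item (i) if $\beta=0$, the maximizers are the functions $\pm U(\cdot-x_0)$ with $x_0\in\R^N$;
\item (ii) if $\beta\in(0,1)$, the maximizers are $U$ and $-U$.
\end{description}
\end{theorem}

We do not compute $N_0$, and the finitely many dimensions $N<N_0$ remain open. Unlike on a ball, the weight cannot be removed by a change of variable, because the norm $\|u\|_N$ in \eqref{eq:MT} is unweighted.

Our second result shows that uniqueness is not a general feature of such inequalities. For $0<\al<\al_{\beta,N}$ let
\begin{equation}\label{eq:AT}
AT(N,\beta,\al)=\sup_{u\not\equiv0,\ \|\na u\|_N\leq1}\frac1{\|u\|_N^{N(1-\beta)}}\int_{\R^N}|x|^{-N\beta}\Phi_N(\al|u|^{\frac N{N-1}})dx .
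\end{equation}
This is the singular form of the Adachi--Tanaka problem, studied by Lam, Lu and Zhang \cite{LLZ1,LLZ2}. It is invariant under the dilations $u\mapsto u(\sigma\,\cdot)$.

\begin{theorem}\label{Nonunique}
For every $N\geq2$ there is $\beta_N<1$ such that, for each $\beta\in(\beta_N,1)$, there exists $\al\in(0,\al_{\beta,N})$ for which \eqref{eq:AT} has two nonnegative, radial and non-increasing maximizers that are not dilations of each other.
\end{theorem}

In particular, the theorem of \cite{CZZ} does not extend to all singular weights.

Let us describe the proof of Theorem \ref{Unique}. Given two radial maximizers, we multiply their weighted distribution functions by their Lagrange multipliers, and subtract from one the largest possible multiple of the other. The difference is nonnegative and vanishes at some level. After normalization it carries the same energy as each maximizer. Near the critical exponent, H\"older's inequality shows that the part above this level already carries almost the critical energy. Maximality forces a definite amount to lie below that level, and this is a contradiction. Away from the critical exponent, we show that the two solutions separate in a way which is incompatible with their regularity at the origin. The dimension enters because the truncation in $\Phi_N$ and the term $\|u\|_N^N$ then act only in thin layers.

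The comparison of radial solutions at equal heights is classical \cite{PS,ST}. Guo \cite{Guo} excludes degeneracy on the ball by a lower bound for the energy in which an outer region compensates for an inner one. Subsection \ref{sec:large} follows the same pattern, with a finite difference in place of the linearized equation. The H\"older inequality used there also underlies the dual principle of \cite{LiSun}.

The paper is organized as follows. Section 2 contains the reduction to one variable and the basic properties of maximizers. Theorems \ref{Unique} and \ref{Nonunique} are proved in Sections 3 and 4.

\section{Preliminaries}
Throughout the paper we write
\[
k=N-1,\qquad q=\frac Nk,\qquad \ka=\frac1{1-\beta},\qquad E=\Big(\frac{\al}{\al_{\beta,N}}\Big)^k\in(0,1].
\]
For a nonnegative, radial and non-increasing $u$, we use Moser's variable in the form
\begin{equation}\label{eq:change}
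w(t)=\al^{1/q}u(Re^{-\ka t/N}),\qquad R^N=N^N/k!,\qquad s=w^q .
\end{equation}
Then $\int_\R (w')^Ndt=E\|\na u\|_N^N$ and $\frac{\ka^N}{k!}\int_\R w^Ne^{-\ka t}dt=E\|u\|_N^N$. By symmetrization, \eqref{eq:MT} is a constant multiple of
\[
S(E)=\sup\Big\{J(w):\int_\R\Big((w')^N+\frac{\ka^N}{k!}w^Ne^{-\ka t}\Big)dt\leq E\Big\},\qquad J(w)=\int_\R\Phi_N(w^q)e^{-t}dt .
\]
We call a nonnegative non-decreasing maximizer for $S(E)$ a \emph{profile}. From now until the end of Section 3 we assume $N\geq5$.

Let $f(w)=\frac d{dw}\Phi_N(w^q)$, $\ell=f'/f$ and $n=1+w\ell$. Direct computation gives
\[
f=qw^{1/k}\Phi_{N-1}(s)=\frac N{k!}w^k\phi(s),\qquad \phi(s)=\sum_{i\geq0}\frac{s^i}{k(k+1)\cdots(k+i-1)},
\]
and
\begin{equation}\label{eq:n}
n=N+qs\frac{\phi'}\phi=q(s+1+h),\qquad h=\frac{k-1}{\phi},\qquad \max\Big\{\frac1k,1-\frac Ns\Big\}\leq\frac{\phi'}\phi\leq1 .
\end{equation}
The function $n$ is increasing, since $f$ is a sum of powers with positive coefficients. Stirling's formula gives $\phi(N+2)\leq C\sqrt N$. The median of a Poisson law of mean $N$ is $N$, so $\Phi_{N+1}(s)\geq e^s/2$ for $s\geq N$. Finally, keeping one term of the series, of index a small multiple of $s$, we get for each $\de>0$ and all large $N$
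\begin{equation}\label{eq:phi}
\phi(s)\geq e^{c_\de s}\qquad\text{for } s\geq(1+\de)N .
\end{equation}

A profile satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
-v'=g:=j-b,\qquad v=(w')^k,\qquad j=\lam f(w)e^{-t},\qquad b=\frac{\ka^N}{k!}w^ke^{-\ka t},
\end{equation}
with some $\lam>0$. We also put
\begin{equation}\label{eq:r}
y=w',\qquad P=\frac{y^N}q,\qquad T=\frac wy,\qquad r=\frac bj=\frac{\ka^Ne^{-(\ka-1)t}}{N\lam\phi(s)} .
\end{equation}
For these quantities a prime denotes the derivative in $t$.

\begin{lemma}\label{basic}
A profile satisfies $w>0$, $w'>0$ and $\bar w:=\sup w<\infty$. The function $r$ is strictly decreasing and equals $1$ at a point $t_0$. Regard $j,b,v,P$ as functions of the level $w\in(0,\bar w)$, extended by zero. Then
\begin{gather}
P(w)=\int_w^\infty g=-\int_0^wg,\qquad M:=\int_0^\infty j\,dw=\int_0^\infty b\,dw=\lam S(E),\label{eq:P}\\
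E=\int_0^\infty nj\,dw=\int_\R wj\,dt,\qquad \int_\R wb\,dt=\frac{NM}\ka,\qquad wv\leq E,\label{eq:E}\\
v(w)=j(w)-\frac{b(w)}\ka+\int_w^\infty\Big(\ell j-\frac{k\,b}{\ka\xi}\Big)d\xi .\label{eq:v}
\end{gather}
Moreover,
\begin{equation}\label{eq:ends}
g\sim v\sim\Big(\frac{\bar w-w}k\Big)^k\ \text{ as }w\to\bar w,\qquad -g\sim kw^k\Big(\frac\ka N\ln\frac1w\Big)^N\ \text{ as }w\to0 .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ had a last zero, \eqref{eq:EL} would give $w'\leq Cw$ just after it, contradicting Gronwall's lemma. So $w>0$, and $r$ is non-increasing by \eqref{eq:r}. If $v(\tau)=0$, then $v'(\tau)=0$ and $r(\tau)=1$. Hence $v'\geq0$, and so $v=0$, on $(-\infty,\tau]$. This is impossible since $w(-\infty)=0$. Thus $w'>0$ and $r$ is strictly decreasing.

The function $v$ is monotone near $\pm\infty$ and $v^q$ is integrable. Hence $v(\pm\infty)=0$, and $g$ changes sign. As $t\to\infty$ we have $w^q=o(t)$ by H\"older's inequality, so $v=O(e^{-t/2})$ and $\bar w<\infty$. The relations \eqref{eq:P}--\eqref{eq:v} follow from $v'=-g$, $P'=-yg$, $(wv)'=y^N-wg$ and Fubini's theorem.

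As $t\to\infty$, $ge^t$ has a positive limit. Therefore $v\sim g$ and $\bar w-w\sim ky$. For $t<t_0$ write $-g=\omega(t)w^k$. The function $\omega e^{\ka t}$ is positive, bounded and decreasing, and
\begin{equation}\label{eq:ext}
ky^N=NP=\int_{-\infty}^t\omega\,d(w^N)>\omega w^N .
\end{equation}
Thus $T=dt/d\ln w\to0$ as $t\to-\infty$, so that $\omega$ is a slowly varying function of $w$ and $NP\sim\omega w^N$. This says that $(\ln w)'\sim(\omega/k)^{1/N}$. Integrating, we get $\ln(1/w)\sim\frac N\ka(\omega/k)^{1/N}$.
\end{proof}

We write $\mu$ for the measure $j\,dw$, of mass $M$. By \eqref{eq:n} and \eqref{eq:E},
\begin{equation}\label{eq:easy}
M\leq\frac EN,\qquad\int s\,d\mu\leq1,\qquad s'=\frac{qs}T=q(wv)^{1/k}\leq qE^{1/k}.
\end{equation}
We shall also need the following radial lemma.

\begin{lemma}\label{radial}
Let $\mathcal E(t)=\int_{-\infty}^t(y^N+wb)$. Then $s(t)\leq\mathcal E(t)^{1/k}(t+1)$ for $t\geq N/\ka$. Consequently,
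\begin{equation}\label{eq:rbound}
t\geq N+1\quad\text{and}\quad\ka r\leq\frac1{N\lam\phi(s)}\qquad\text{whenever }s\geq N+2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{\ka^N}{k!}\int_0^{N/\ka}\tau^ke^{-\ka\tau}d\tau=e^{-N}\Phi_{N+1}(N)\geq\frac12$. Hence some $\tau\in(0,N/\ka)$ satisfies $w(\tau)^N\leq2\tau^k\int_{-\infty}^{N/\ka}wb$. Two applications of H\"older's inequality give
\[
w(t)\leq w(\tau)+(t-\tau)^{1/q}\Big(\int_\tau^ty^N\Big)^{1/N}\leq(2^{1/k}\tau+t-\tau)^{1/q}\mathcal E(t)^{1/N}.
\]
It remains to note that $(2^{1/k}-1)N\leq1$ for $N\geq5$, and that $\ka\leq e^{\ka-1}$.
\end{proof}

\section{Proof of Theorem \ref{Unique}}
It suffices to prove that the profile is unique. Indeed, let $u$ be a maximizer of \eqref{eq:MT}. The symmetric decreasing rearrangement $U$ of $|u|$ is also a maximizer, so it has norm one and $\|\na U\|_N=\|\na u\|_N$. By Lemma \ref{basic}, $\na U\neq0$ away from the origin. Under this condition, equality in the P\'olya--Szeg\H o inequality implies $|u|=U(\cdot-x_0)$ \cite{BZ}. As $U$ is continuous and positive, $u$ has constant sign. If $\beta>0$ the weight is strictly decreasing, which forces $x_0=0$.

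Suppose then that there is a sequence of parameters $(N,\ka,E)$ with $N\to\infty$, each admitting two different profiles. We omit the index of the sequence and pass to subsequences freely. All estimates are meant for large $N$, and $c,C$ denote positive constants which do not depend on the index. Subscripts $1,2$ refer to the two profiles, which are always compared at the same level $w$.

\subsection{The contact level}
By \eqref{eq:P}, $\Lambda:=\lam_2/\lam_1=M_2/M_1$. Put $\rho=j_2/j_1$. Then
\begin{equation}\label{eq:rho}
\frac{d\ln\rho}{dw}=\frac1{y_1}-\frac1{y_2},\qquad\frac d{dw}(P_2-P_1)=g_1-g_2,\qquad\frac{b_2}{b_1}=\Big(\frac\rho\Lambda\Big)^\ka .
\end{equation}
In particular, $P_1=P_2$ and $g_2\leq g_1$ at any local minimum of $\rho$. We label the profiles so that $\bar w_1\leq\bar w_2$, with $\Lambda\leq1$ if $\bar w_1=\bar w_2$, and we set
\[
\rho_*=\inf_{(0,\bar w_1)}\rho,\qquad d=1-\rho_*,\qquad D=(\rho_*/\Lambda)^\ka .
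\]

\begin{lemma}\label{contact}
We have $0<\rho_*<1$, and the infimum is attained at a level $w_*\in[0,\bar w_1)$, values at $0$ being understood as limits. If $w_*=0$, then $\ka=1$. At $w_*$,
\begin{equation}\label{eq:contact}
P_1=P_2,\qquad(1-D)r_1\leq d,\qquad r_1\leq2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho_*\geq1$, then $j_1=j_2$ by \eqref{eq:E}. Hence $\Lambda=1$ and the profiles coincide. So $\rho_*<1$. Integrating $b_2\geq Db_1$ gives $D\leq\Lambda$. Therefore $D^{1+1/\ka}\leq\rho_*$, whence $D\leq\sqrt{\rho_*}$ and $1-D\geq d/2$.

Let $w\to\bar w_1$. If $\bar w_1<\bar w_2$, then $\rho\to\infty$. Otherwise $g_2/g_1\to1$ by \eqref{eq:ends}. This gives $\liminf\rho\geq1$, because $r_i\to0$ if $\ka>1$, and $r_2=r_1/\Lambda\geq r_1$ if $\ka=1$.

Let $w\to0$. Again $g_2/g_1\to1$. If $\ka>1$ this means that $b_2/b_1\to1>D$, so the infimum is not approached at $0$. If $\ka=1$, the $r_i$ have finite limits larger than $1$, so $\rho$ has a positive limit.

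Thus $w_*$ exists. The second relation in \eqref{eq:contact} is $(g_1-g_2)/j_1\geq0$, and the third follows from it.
\end{proof}

The next lemma prevents $w_*$ from lying far below the bulk of $\mu_1$.

\begin{lemma}\label{outer}
For every $K$ there is $\ep>0$ such that, if $w_*>0$ and $T_1(w_*)\leq KN$, then
\[
\mu_1(0,w_*)+\int_{w_*}^{\bar w_1}\frac{r_1}{r_1(w_*)}\,d\mu_1\geq\ep M_1 .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for a small $\ep$. By \eqref{eq:contact} and \eqref{eq:P},
\[
\int_{w_*}^\infty b_1\leq2\ep M_1,\quad\int_{w_*}^\infty(b_1-b_2)\leq\ep dM_1,\quad\int_0^{w_*}(b_1-b_2)=\int_0^{w_*}(j_1-j_2)\leq\ep dM_1 .
\]
Hence $\Lambda\geq1-2\ep d$. Let $(a,w_*]$ be the largest interval on which $\rho\leq1-d/2$. There $b_2\leq(1-d/4)b_1$, and so
\begin{equation}\label{eq:outer}
(P_2-P_1)(w)=\int_w^{w_*}(g_2-g_1)\geq d\Big(\frac14\int_w^{w_*}b_1-\ep M_1\Big).
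\end{equation}
At a point of this interval where $P_2<P_1$, we thus have $\int_w^{w_*}b_1\leq4\ep M_1$. It follows that $P_1\geq(1-7\ep)M_1$, $y_1\geq y_1(w_*)/2$ and $P_2\geq(1-2\ep d)P_1$ at such a point. By \eqref{eq:rho},
\[
\ln\frac\rho{\rho_*}\leq\frac{C\ep d\,w_*}{Ny_1(w_*)}\leq CK\ep d\qquad\text{on }(a,w_*].
\]
If $\ep$ is small, this forces $a=0$. But the left side of \eqref{eq:outer} tends to $0$ as $w\to0$, while the right side has a positive limit.
\end{proof}

We may assume that either $\inf E>0$ or $E\to0$.

\subsection{$E$ is bounded away from zero}\label{sec:large}
The next lemma applies to any sequence of profiles with $N\to\infty$ and $\inf E>0$. Let $p(s)=\lam\Phi_{N-1}(s)e^{-t}$ be the density of $\mu$ in the variable $s$. Since $dt/ds\geq1/q$,
\begin{equation}\label{eq:spread}
p(\sigma)\geq\tfrac12e^{-(s-\sigma)/N}p(s)\qquad\text{for }N\leq\sigma\leq s .
\end{equation}

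\begin{lemma}\label{apriori}
We have $M\geq c/N$ and $S(E)\leq CN$, and $p(s)\leq CM/N$ for $s\geq N+2$. For each fixed $\de\in(0,1)$,
\begin{gather}
c_\de M\leq\mu\{s\leq(1+\de)N\}\leq C\de M,\label{eq:layer}\\
\ka r+h\leq e^{-c_\de N}\qquad\text{for }s\geq(1+\de)N .\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
The function $(E/4N)^{1/N}\min\{t_+,3N\}$ is admissible for $S(E)$ and satisfies $s\geq t-C$ on $[2N,3N]$. Hence $S(E)\geq cN$ and $\lam\leq CM/N\leq C/N^2$.

For $t\leq N/\ka$ we have $s\leq N+1$ and $\ka^{-N}e^{(\ka-1)t}\leq1$. Thus $j\leq CN^{-1/2}b$ there, by \eqref{eq:r}. For $t\geq N/\ka$, Lemma \ref{radial} gives $t+1\geq s-\frac sk\ln\mathcal E(t)$, so
\begin{equation}\label{eq:p}
p(s)\leq e\lam\,\Phi_{N-1}(s)e^{-s}\,\mathcal E(t)^{s/k}.
\end{equation}
This proves the bound on $p$. Since $\int_0^N\Phi_{N-1}e^{-s}ds\leq\phi(N)\leq C\sqrt N$, it also proves the upper bound in \eqref{eq:layer}. By \eqref{eq:easy} we then have
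\begin{equation}\label{eq:markov}
\mu\{N+2\leq s\leq2/M\}\geq M/4,
\end{equation}
and \eqref{eq:p} yields $\lam\geq cM^2$. Once $M\geq c/N$ is known, the remaining assertions follow from this bound, \eqref{eq:spread}, \eqref{eq:markov}, \eqref{eq:phi} and \eqref{eq:rbound}.

Suppose therefore that $m:=NM\to0$. Let $s_a=N/\sqrt m$ and $a=s_a^{1/q}$. For $s\leq s_a$ we have
\[
\mathcal E\leq w\sup v+NM\leq(qsM)^{1/q}+m\leq m^{1/3}.
\]
Hence $\mu(0,a)=o(M)$ and $p(s_a)\leq Cm^3M/N$, by \eqref{eq:p}. For $s\geq s_a$ we have $1/(N\lam)\leq CN/m^2\leq Cs^4$, and thus $r+h\leq e^{-cs}$. Consequently $P(a)\sim M$ and
\[
\frac{j(a)}{v(a)}=(av(a))^{1/k}\frac{p(s_a)}{P(a)}\leq\frac{Cm^3}N .
\]
Now $v(a)\leq j(a)+\int_a^\infty\ell\,d\mu$ by \eqref{eq:v}, and $P(a)=\int_a^\infty(1-r)d\mu$. Writing $1=N-k$, we obtain
\begin{equation}\label{eq:young}
E-1+Cm^3\geq\frac1{P(a)}\int_a^\infty Q\,d\mu,\qquad Q=P(a)\Big(n-\frac{N\ell}{v(a)}\Big)+k(1-r).
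\end{equation}
Put $\bar s=1/(qP(a))$, $X=(s/\bar s)^{1/N}$ and $\Gamma=X^N-NX+k$. Differentiating twice in the variable $X^N$ shows that $\Gamma\geq c\min\{1,(X^N-1)^2\}$. By \eqref{eq:n},
\[
Q\geq\Gamma+\frac{X^N-X}s-N(1+X)e^{-cs}\geq\frac\Gamma2-CM^2 .
\]
To check the last inequality, note that for $X^N\leq\frac12$ we have $\Gamma\geq c$ and the other two terms are $o(1)$. For $X^N\geq\frac12$ we have $1/s\leq CM$, $X^N-X\geq-(1-X^N)_+$ and $N(1+X)e^{-cs}\leq s^{-2}$.

Since $\bar s\sim N/m$, we have $\bar s-3N\geq s_a$. By \eqref{eq:spread}, the mass of $\mu$ on $\{|s-\bar s|\leq N\}$ is at most $2e^2$ times its mass on $\{\bar s-3N\leq s\leq\bar s-N\}$. Thus a fixed fraction of $\mu$ lies in $\{s\geq s_a,\ |s-\bar s|\geq N\}$, where $\Gamma\geq cm^2$. Now \eqref{eq:young} gives $E-1\geq cm^2-Cm^3-Cm^2/N^2>0$, a contradiction.
\end{proof}

We return to the two profiles. If $\ka=1$, then $r_1(0)=1/(N\lam_1)\to\infty$. So $w_*>0$ in all cases, by Lemma \ref{contact}. Define
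\[
\tj=\frac{j_2-\rho_*j_1}d\geq0,\qquad\tilde b=\frac{b_2-\rho_*b_1}d .
\]
By \eqref{eq:E},
\begin{equation}\label{eq:total}
\int_0^\infty n\tj\,dw=E\leq1 .
\end{equation}
We contradict this in three steps.

$\bullet$ \emph{Step 1: $\mu_1(0,w_*)\geq4c_1M_1$ for some constant $c_1>0$.} We may suppose that $\mu_1(0,w_*)\leq M_1/2$, so that $w_*^q\leq CN$ by \eqref{eq:easy}. For $s\geq(1+\de)N$ we have $d\ln r_1/ds\leq-\de/2$ by \eqref{eq:n}, and $p_1\leq CM_1/N$. Since $\de$ is arbitrary in \eqref{eq:layer}, the integral in Lemma \ref{outer} is $o(M_1)$. As $r_1(w_*)\leq2$, it follows that $P_1(w_*)\geq M_1/3$. Hence $y_1(w_*)\geq c$ and $T_1(w_*)\leq CN$, and Lemma \ref{outer} proves the claim.

Fix $\de$ so that $\mu_1\{s\leq(1+\de)N\}\leq c_1M_1$. In particular $w_*^q>(1+\de)N$. From \eqref{eq:total} and $n\geq N$ we get $(\Lambda-\rho_*)M_1/d=\int\tj\leq1/N\leq CM_1$. Therefore $|j_2-\Lambda j_1|\leq Cd(\tj+j_1)$. The mean value theorem, applied to $b$ as a function of $e^{-t}$, gives $|b_2-b_1|\leq\ka\max_i(\lam_ir_i)\,|j_2-\Lambda j_1|/\lam_2$, where $r_1=0$ above $\bar w_1$. Since $c\leq\Lambda\leq C$, \eqref{eq:small} yields
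\begin{equation}\label{eq:btilde}
\frac{|b_2-b_1|}d+|\tilde b|\leq e^{-cN}(\tj+j_1)\qquad\text{for }s\geq(1+\de)N .
\end{equation}

$\bullet$ \emph{Step 2: $\int_0^{w_*}n\tj\,dw\geq c$.} Otherwise $\int_0^{w_*}\tj=o(M_1)$. Then, by \eqref{eq:layer},
\[
cM_2\leq\mu_2(0,w_*)\leq(\rho_*+o(1))M_1,
\]
so $\rho_*\geq c$. Define $\xi_1<\xi_2<\xi_3<w_*$ by $\mu_1(0,\xi_i)=ic_1M_1$. Since $j_1-j_2=d(j_1-\tj)$, \eqref{eq:btilde} gives
\[
P_1-P_2=\int_w^{w_*}(j_1-j_2+b_2-b_1)\geq d(c_1-o(1))M_1\qquad\text{on }[\xi_1,\xi_3].
\]
As $P_1\leq M_1$ and $y_1\leq1$, we infer from \eqref{eq:rho} that the derivative of $\ln\rho$ is at most $-cd/N$ on this interval. Also $\xi_3^q\leq CN$ by \eqref{eq:easy}. Hence $j_1=qw^{1/k}p_1\leq CM_1/N$ on $[\xi_1,\xi_3]$, and $\xi_3-\xi_2\geq cN$. It follows that $\rho\geq\rho_*(1+cd)$ on $[\xi_1,\xi_2]$. Thus $\tj\geq cj_1$ there, which contradicts $\int_0^{w_*}\tj=o(M_1)$.

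$\bullet$ \emph{Step 3: $\int_{w_*}^\infty n\tj\,dw\geq1-o(1)$.} The two profiles have the same values $P_*$, $v_*$ of $P$, $v$ at $w_*$, and $\tj(w_*)=0$. Taking linear combinations in \eqref{eq:P} and \eqref{eq:v}, we find
\[
P_*=\int_{w_*}^\infty(\tj-\tilde b)dw,\qquad v_*=-\frac{\tilde b(w_*)}\ka+\int_{w_*}^\infty\Big(\ell\tj-\frac{k\,\tilde b}{\ka w}\Big)dw .
\]
Recall that $k/w\leq\ell$. The same identities for the first profile, together with \eqref{eq:small}, give $\int_{w_*}^\infty j_1\leq2P_*$ and $j_1(w_*)+\int_{w_*}^\infty\ell j_1\leq2v_*$. By \eqref{eq:btilde},
\[
\int_{w_*}^\infty\tj\leq(1+Ce^{-cN})P_*,\qquad\int_{w_*}^\infty\ell\tj\geq(1-Ce^{-cN})v_* .
\]
Since $v_*^N=(qP_*)^k$, H\"older's inequality gives $\int_{w_*}^\infty\ell^N\tj\geq(1-o(1))q^k$. Finally, for $w\geq w_*$, \eqref{eq:n} and \eqref{eq:small} imply
\[
\ell^N=q^Ns\Big(1+\frac{1+Nh}{Ns}\Big)^N\leq(1+o(1))q^kn .
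\]
This proves the claim. Steps 2 and 3 contradict \eqref{eq:total}.

\subsection{$E$ tends to zero}
We first study one profile. Put $\nu=-P'/P=qg/v$, so that $(\ln y)'=-\nu/N$ and
\[
T'=1+\frac{T\nu}N=1+\frac{wg}{NP}.
\]
For $t>t_0$ the function $ge^t$ is increasing, so $v\geq g$. Thus $\nu\leq q$ everywhere. By \eqref{eq:ext}, $T'>0$. If $t<t_0$ and $T(t)\geq N/2$, then $T\geq N/2-1$ on $[t-1,t]$, so $w(t-1)^N\geq cw(t)^N$. As $\omega(t-1)\geq e\,\omega(t)$, \eqref{eq:ext} improves to $NP\geq(1+c)\omega w^N$. Hence
\begin{equation}\label{eq:T}
T'\geq c\ \text{ if }T\geq N/2,\qquad T'\leq3\ \text{ if }T\leq N\text{ or }t\leq t_0 .
\end{equation}
Define $t_c$ by $T(t_c)=N$.

\begin{lemma}\label{shape}
Suppose that $N\to\infty$ and $E\to0$. For each fixed small $\de>0$ the following hold.
\begin{description}
\item (i) $(\ln j)'\geq c\de$ for $t\leq t_c-\de N$, and $\mu\{t\leq t_c-\de N\}=o(M)$.
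\item (ii) $\nu\geq5/N$ for $t\geq t_c+\de N$.
\item (iii) If $\inf\ka>1$, then $t_0\leq t_c-cN$.
\item (iv) If $\ka\to1$, then $t_0=t_c+o(N)$, $T(t_0)\sim N$, and $Y:=\max y=y(t_0)$ satisfies
\[
Y^N=e^{o(N)}E\,(\ka-1+Y^q).
\]
\end{description}
\end{lemma}

\begin{proof}
We have $(\ln j)'=(n-1)/T-1$ and $d\mu=wj\,d\ln w$, while $d\ln(wj)/d\ln w=n-T$. So (i) follows from $n\geq N$ and \eqref{eq:T}.

Define $t_\de\leq t_c+C\de N$ by $T(t_\de)=(1+3\de)N$. If $s\leq(1+\de)N$, then $n\leq(1+\de)N+C$. If $s\geq(1+\de)N$, then $n/T\leq(1+C/N)E^{1/k}$ by \eqref{eq:easy}. Therefore, for $t\geq t_\de$,
\begin{equation}\label{eq:decay}
(\ln j)'\leq(\ln wj)'\leq\begin{cases}-\de&\text{if }s\leq(1+\de)N,\\-20/N&\text{in all cases.}\end{cases}
\end{equation}
On $[t_c-\de N,\infty)$ both logarithmic derivatives are bounded by an absolute constant. As $E=\int wj\,dt$, we obtain
\begin{equation}\label{eq:bulk}
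e^{-C\de N}E\leq wj\leq CE\qquad\text{for }|t-t_c|\leq\de N .
\end{equation}
Moreover, at least half of $\int wj\,dt$ comes from $\{t\leq t_c+N\}$. There $s\leq CN$ by \eqref{eq:easy}, and so $wf\leq n\Phi_N(s)\leq CN\Phi_N(s)$. Hence $E\leq CNM$. On the other hand, $S(E)\leq ES(1)\leq CEN$, by Lemma \ref{apriori} applied with energy $1$. Thus $\lam\geq c/N^2$, and \eqref{eq:rbound} shows that
\begin{equation}\label{eq:half}
r\leq1/2\qquad\text{for }s\geq(1+\de/2)N .
\end{equation}

Put $\gamma=\ka-1+s'$. By \eqref{eq:r} and \eqref{eq:n},
\[
\gamma/k\leq-(\ln r)'\leq\gamma .
\]
From $s'=qw^{1/k}y=qs/T$ we read off three facts. First, $\gamma$ increases on $(-\infty,t_0]$. Second, $\gamma\geq c\gamma(t_0)$ on $[t_0,t_0+1]$. Third, $\gamma e^{-3t/N}$ decreases where $T\geq N/2$. We use them in the identity
\begin{equation}\label{eq:balance}
\int_{-\infty}^{t_0}(b-j)dt=v(t_0)=\int_{t_0}^\infty(j-b)dt,
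\end{equation}
together with $|\ln r|\min\{j,b\}\leq|j-b|\leq|\ln r|\max\{j,b\}$.

Suppose that $t_0\geq t_\de+\de N$. By \eqref{eq:half}, $s(t_0)\leq(1+\de)N$. So by \eqref{eq:decay} the left side of \eqref{eq:balance} is at least $e^{c_\de N}(\gamma j)(t_0)$, and the right side is at most $N^2(\gamma j)(t_0)$. This is impossible, and hence $t_0\leq t_\de+\de N$.

Let $t\geq t_\de+2\de N$. If $s(t)\geq(1+\de/2)N$, then $v\leq Nj/20\leq Ng/10$ by \eqref{eq:decay} and \eqref{eq:half}. Otherwise we use $|\ln r(t)|\geq c\de\gamma(t)$ and the concavity of $1-e^{-x}$ to get
\[
\frac{1-r(t+\tau)}{1-r(t)}\leq\frac{\ln r(t+\tau)}{\ln r(t)}\leq1+C_\de\tau e^{3\tau/N},\qquad\tau\geq0 .
\]
The first bound in \eqref{eq:decay} applies for $\tau\leq\de N/4$ and the second one afterwards, so $v(t)\leq C_\de g(t)$. As $\de$ is arbitrary, (ii) follows.

If $\inf\ka>1$, then $(\ln wb)'=N/T-\ka\leq-c$ for $t\geq t_c-cN$. Since $\int wb\,dt\leq E$, we get $wb\leq e^{-c'N}E$ for $t\geq t_c-c'N$. Comparison with \eqref{eq:bulk}, for small $\de$, proves (iii).

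Finally let $\ka\to1$, and suppose that $T(t_0)\leq(1-2\de)N$. By \eqref{eq:T}, $(\ln b)'=k/T-\ka\geq\de/2$ up to $t_0+\de N/3$. The left side of \eqref{eq:balance} is then at most $C_\de(\gamma b)(t_0)$, and the right side is at least $e^{c_\de N}(\gamma b)(t_0)$. This is again impossible. With \eqref{eq:T} and the upper bound for $t_0$, we conclude that $t_0=t_c+o(N)$ and $T(t_0)\sim N$. The right side of \eqref{eq:balance} is now $e^{o(N)}(\gamma j)(t_0)$. Multiply by $w(t_0)$ and use \eqref{eq:bulk}, $wv=Ty^N$ and $s'=qT^{1/k}y^q$. This gives the last assertion of (iv).
\end{proof}

Put $\psi=\ln\rho$ and $\De=\ln(P_2/P_1)$. In the next lemma and its corollary the two profiles may be taken in either order.

\begin{lemma}\label{cone}
There is no sequence of levels $a<\min\{\bar w_1,\bar w_2\}$ and of functions $\theta=\psi+\mathrm{const}$ such that
\[
g_1(a)\geq0,\qquad T_1(a)\geq(1-o(1))N,\qquad0<\De(a)=o(N),\qquad\theta(a)\leq\De(a)/4,
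\]
and such that $g_2\leq e^\theta g_1$ at all levels $w\geq a$ with $\psi(w)\geq\psi(a)$.
\end{lemma}

\begin{proof}
We show that the inequalities $\De>0$ and $\theta<\De/2$ persist for $w>a$. As long as they hold, $\psi$ increases, and so does $\De$, because
\[
\frac{d\De}{dw}=\frac{g_1}{P_1}-\frac{g_2}{P_2}\geq\frac{g_1}{P_1}(1-e^{\theta-\De}).
\]
We use the time variable $t_2$ of the second profile. By \eqref{eq:rho}, $d\theta/dt_2=e^{\De/N}-1$.

We have $T_2(a)=e^{-\De(a)/N}T_1(a)\geq(1-o(1))N$. By \eqref{eq:T} and Lemma \ref{shape} (ii), $\nu_2\geq5/N$ after an initial time interval of length $o(N)$. On this interval $w/a=1+o(1)$, and $y_2\leq y_2(a)w/a$ because $T_2$ increases. Hence $w-a=o(N)y_2(a)$. Since $dy_1/dw=-\nu_1/N\geq-1/k$, we also have $y_1\geq(1-o(1))y_2(a)$. Thus $\De=o(N)$ and $\theta\leq(\frac14+o(1))\De$ throughout the initial interval. After it,
\[
\frac{d\De}{dt_2}\geq\nu_2(e^{\De-\theta}-1)\geq\frac5N(e^{\De/2}-1)>2(e^{\De/N}-1)=2\frac{d\theta}{dt_2}.
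\]
So the two inequalities hold up to $\min\{\bar w_1,\bar w_2\}$, which equals $\bar w_1$ as $P_2>P_1$.

Now let $w\to\bar w_1$ and use \eqref{eq:ends}. If $\bar w_1=\bar w_2$, then $\De\to0$, although $\De$ is positive and increasing. If $\bar w_1<\bar w_2$, then $\ln(g_2/g_1)/\De\to k/N>1/2$, although $\ln(g_2/g_1)\leq\theta<\De/2$.
\end{proof}

\begin{corollary}\label{nomin}
There is no sequence of local minimum points $a_0>0$ of $\rho$ with $\rho(a_0)<1$, $g_1(a_0)\geq0$ and $T_1(a_0)\geq(1-o(1))N$.
\end{corollary}

\begin{proof}
Let $\theta=\psi-\psi(a_0)$, and let $\rho_0$ and $D_0$ be the values of $\rho$ and $b_2/b_1$ at $a_0$. At $a_0$ we have $\De=0$ and $(1-D_0)r_1\leq1-\rho_0$. The last inequality is strict for $w>a_0$, since $r_1$ decreases and $\rho_0<1$. Hence, at levels $w>a_0$ with $\theta\geq0$,
\[
g_2\leq e^\theta(\rho_0j_1-D_0b_1)<e^\theta g_1 .
\]
In particular, by \eqref{eq:rho}, $\psi$ is not constant on any interval $[a_0,a_0+\eta]$. So for small $\eta$ the function $\De$ has a positive maximum on this interval, at a point $a$. Taking $\eta$ small enough, depending on the index, we have $0\leq\theta(a)\leq\De(a)/4\leq1$. This contradicts Lemma \ref{cone}.
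\end{proof}

We now finish the proof, with the profiles labelled as in Lemma \ref{contact}.

$\bullet$ \emph{Case 1:} $\inf\ka>1$. Then $w_*>0$. Let $t_*$ be the time at which the first profile reaches $w_*$, and let $t_c$ refer to this profile. We have $r_1/r_1(w_*)\leq e^{-(\ka-1)(t-t_*)}$ for $t\geq t_*$. If $t_*\leq t_c-2\de N$, the sum in Lemma \ref{outer} is therefore $o(M_1)$ by Lemma \ref{shape} (i), which is impossible. Hence $t_*\geq t_c-o(N)$. So $T_1(w_*)\geq(1-o(1))N$, and $g_1(w_*)>0$ by Lemma \ref{shape} (iii). This contradicts Corollary \ref{nomin}.

$\bullet$ \emph{Case 2:} $\ka\to1$. Let $a$ be the level at which $r_1=1$, so that $T_1(a)\sim N$. Corollary \ref{nomin} shows that $w_*<a$. Write $r_2=\sigma r_1$, where $\sigma=\rho^{\ka-1}\Lambda^{-\ka}$. Then
\[
\frac{g_2}{g_1}=\rho\Big(\sigma+\frac{\sigma-1}{r_1-1}\Big)\qquad\text{on }[w_*,a).
\]
At $w_*$ this quotient is at least $1>\rho_*$. Hence $\sigma(w_*)>1$. It follows that $\Lambda<1$ and that $\sigma\geq\sigma(w_*)>1$ everywhere, so that $g_2\leq e^\psi g_1$.

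The same formula gives $g_2/g_1>1$ on $(w_*,a)$. As $g_1<0$ there, we get $P_2>P_1$, so $\rho$ increases, and hence $g_2/g_1$ increases. Since $P_i=P_1(w_*)+\int_{w_*}^w|g_i|$, the function $\De$ is positive and increasing on $(w_*,a]$. Lemma \ref{shape} (iv) gives $(Y_2/Y_1)^{N-q}\leq e^{o(N)}$, and therefore $\De(a)=o(N)$. By Lemma \ref{cone} with $\theta=\psi$, we must have $\psi(a)>\De(a)/4$.

In the time variable of the first profile, $\psi'=1-e^{-\De/N}\leq\De(a)/N$ between the levels $w_*$ and $a$. Below $w_*$ we have $\psi\geq\psi(w_*)$. Hence
\[
\int_0^a(j_2-j_1)dw\geq\int_0^a\psi\,d\mu_1\geq\De(a)\int_{-\infty}^{t_0}\Big(\frac14-\frac{t_0-t}N\Big)j_1y_1\,dt .
\]
The last integral is positive. Indeed, $y_1$ increases on $(-\infty,t_0]$, so the mean of $t_0-t$ under the weight $j_1y_1$ is $o(N)$ by Lemma \ref{shape} (i) and (iv).

But $M_2<M_1$, so $\psi$ is negative somewhere in $(a,\bar w_1)$. Being positive and increasing at $a$, it has a positive local maximum at some $a_0>a$. There $g_2\geq g_1>0$ and $T_2=T_1\geq(1-o(1))N$. This contradicts Corollary \ref{nomin} with the profiles interchanged. Theorem \ref{Unique} is proved. \qed

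\section{Proof of Theorem \ref{Nonunique}}
Now $N\geq2$ is fixed. For $\ka\geq N$ and $A\in(0,1]$, let $\mathcal K(\ka,A)$ be the set of nonnegative non-decreasing locally absolutely continuous $w$ with
\[
\int_\R(w')^Ndt\leq A,\qquad\int_\R w^Ne^{-\ka t}dt\leq1 .
\]
For $\ka=\infty$ we replace the second condition by $w=0$ on $(-\infty,0]$, which corresponds to the problem on a ball. Such functions satisfy $w^N\leq t_+^k$, so $\mathcal K(\infty,A)\subset\mathcal K(\ka,A)$. Let $V_\ka(A)$ be the supremum of $J$ on $\mathcal K(\ka,A)$. It is non-decreasing in $A$, and multiplication by constants shows that it is lower semicontinuous.

Under \eqref{eq:change} dilations become translations. Hence maximizers for $V_\ka(A)$ with $A<1$ give maximizers of \eqref{eq:AT} with $\al=A^{1/k}\al_{\beta,N}$. We distinguish them by the translation invariant quantity
\[
\Theta(w)=\frac{I(w)}{J(w)},\qquad I(w)=\int_\R wf(w)e^{-t}dt .
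\]

Functions in $\mathcal K(\ka,1)$ are uniformly H\"older continuous and satisfy $w^N\leq\ka e^{\ka t}$, hence $w^N\leq2e^{2t}$ for $t\leq-1$. Thus any sequence $w_i\in\mathcal K(\ka_i,A_i)$ has a subsequence converging locally uniformly to some $w$. By H\"older's inequality and dominated convergence,
\begin{equation}\label{eq:dom}
J(w_i)\to J(w),\quad I(w_i)\to I(w)\qquad\text{if }\ \limsup_{i\to\infty}\int_\tau^\infty(w_i')^Ndt<1\ \text{ for some }\tau .
\end{equation}
This applies if $\limsup A_i<1$, and also if $w\not\equiv0$.

Put $H=1+\frac12+\cdots+\frac1k$. We use the following result of Carleson and Chang \cite{CC}: if $w_i\in\mathcal K(\infty,1)$ and $\int_0^\tau(w_i')^N\to0$ for every $\tau$, then $\limsup\int_0^\infty e^{w_i^q-t}dt\leq1+e^H$. In particular $\limsup J(w_i)\leq e^H$.

\begin{lemma}\label{ball}
There is $L$ such that $\Theta<L$ for every maximizer of $V_\infty(A)$ with $\frac12\leq A\leq1$, and for every maximizer of $V_\ka(\frac12)$ with $\ka\geq N$.
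\end{lemma}

\begin{proof}
We claim that $V_\infty(1)>e^H$. We use the test function of Hudson and Leckband \cite{HL}, in the form given in \cite{Guo}. For large $X$ let
\[
z(t)=\ln\frac{1+X}{1+Xe^{-t/k}},\qquad B=\int_0^{X/(1+X)}\frac{x^k\,dx}{1-x}=\ln(1+X)-H+O(1/X),
\]
and $w=k^{1/q}B^{-1/N}z$ for $t\geq0$. Then $\int_0^\infty(w')^N=1$, Young's inequality gives $w^q\geq Nz-B$, and
\[
\int_0^\infty e^{Nz-B-t}dt=(1+X)e^{-B}=e^H+O(1/X).
\]
Since $z\leq t/k$, the range $t\leq\frac12\ln X$ contributes $O(X^{-1/4})$ to this integral. Since $w^q\leq t$, replacing $e^{w^q}$ by $\Phi_N(w^q)$ in the range $t\geq\frac12\ln X$ also costs $O(X^{-1/4})$. Finally, $\Phi_N(w^q)\geq c/\ln X$ on $[1,2]$. Hence $J(w)\geq e^H+c/\ln X-CX^{-1/4}$, which proves the claim.

By the claim and the result of Carleson and Chang, every sequence of maximizers as in the lemma has a subsequence to which \eqref{eq:dom} applies. Since $J\geq V_\infty(\frac12)>0$ on these maximizers, $\Theta$ is bounded on them.
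\end{proof}

\begin{lemma}\label{gap}
If $\ka$ is large enough, no maximizer of $V_\ka(A)$ with $\frac12\leq A<1$ satisfies $\Theta=L$.
\end{lemma}

\begin{proof}
Otherwise there are maximizers $w_i$ with $\ka_i\to\infty$, $A_i\to A$ and $\Theta(w_i)=L$, converging locally uniformly to some $w\in\mathcal K(\infty,A)$. We have $\liminf J(w_i)\geq V_\infty(A)>0$. Since $wf(w)\geq w^q\Phi_N(w^q)$, at least half of $J(w_i)$ comes from the set $\{w_i^q\leq2L\}$. Dominated convergence on this set shows that $w\not\equiv0$. By \eqref{eq:dom}, $w$ is a maximizer of $V_\infty(A)$ with $\Theta(w)=L$. This contradicts Lemma \ref{ball}.
\end{proof}

Fix a finite $\ka$ as in Lemma \ref{gap}. By \eqref{eq:dom}, $V_\ka(A)$ is attained for every $A<1$, and a limit of maximizers for $A_i\to A<1$ is a maximizer for $A$. Let $\mathcal A_-$ and $\mathcal A_+$ be the sets of $A\in[\frac12,1)$ which admit a maximizer with $\Theta<L$ and with $\Theta>L$, respectively. By Lemma \ref{gap} they are relatively closed and cover $[\frac12,1)$. Also $\frac12\in\mathcal A_-$.

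Suppose that $\mathcal A_+$ is empty. Jensen's inequality, applied to the power series of $\Phi_N$, gives $J(\sigma w)\geq\sigma^{\Theta(w)}J(w)$ for $\sigma>0$. Taking $\sigma=2^{-1/N}$, we get $V_\ka(A)\leq2^{L/N}V_\ka(\frac12)$ for all $A<1$, and so $V_\ka(1)<\infty$. However, for large $i$ the Moser function $i^{-1/N}\min\{t_+,i\}$ satisfies $J\geq\frac12$ and $\int w^Ne^{-\ka t}dt\leq C/i$. A suitable translate shows that $V_\ka(1)\geq c\,i^{1/\ka}$, a contradiction.

Thus both sets are nonempty. As $[\frac12,1)$ is connected, they have a common point $A$. For this $A$ there are two maximizers with different values of $\Theta$. The corresponding maximizers of \eqref{eq:AT} are not dilations of each other, and Theorem \ref{Nonunique} is proved. \qed

\end{document}
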